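\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\hh}{h}
\DeclareMathOperator{\Res}{Res}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathbf P}
\newcommand{\Af}{\mathbf A}
\newcommand{\KK}{\mathbf K}
\usepackage{hyperref}


\begin{document}

\title[Quartuple points: a short proof]{A short proof of the good postulation\\
of general quartuple points in $\mathbf{P}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Ballico and Brambilla: in characteristic
different from $2$ and $3$, a general union of double, triple and quartuple
points of $\PP^3$ has good postulation in every degree $d\ge41$.
The Horace method turns a counterexample into a special scheme with large
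cohomology in degree $24$, and an exchange argument shows that there is no such
scheme.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns general unions of fat points in the projective space $\PP^3$
over an algebraically closed field $\KK$. For $P\in\PP^3$, the {\em $m$-point}
$mP$ is the subscheme defined by $\I_P^m$. Its length is $4$, $10$, $20$ for
$m=2,3,4$. A zero-dimensional scheme has {\em good postulation} in degree $d$ if
it imposes independent conditions on the surfaces of degree $d$, or lies on none
of them.

The general unions of fat points that fail to have good postulation are described
conjecturally by Harbourne and Hirschowitz in $\PP^2$ (see \cite{ciliberto}) and
by Laface and Ugaglia in $\PP^3$ \cite{LU}. Mignon \cite{m} settled the planar
case for multiplicities at most $4$. Alexander and Hirschowitz treated double
points in all dimensions \cite{AHjag}, and proved that general points of bounded
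multiplicity have good postulation in all large degrees \cite{AH}.
Our purpose is to give a simpler proof of the following effective result of
Ballico and Brambilla \cite[Theorem 1]{BB}.

\begin{theorem}\label{main}
Let $\mathrm{char}(\KK)\neq2,3$ and $d\ge41$. For all integers $x,y,z\ge0$, a
general union $Y\subset\PP^3$ of $x$ $4$-points, $y$ $3$-points and $z$
$2$-points satisfies
\begin{itemize}
\item $\hh^1(\PP^3,\I_Y(d))=0$ when $20x+10y+4z\le\binom{d+3}{3}$,
\item $\hh^0(\PP^3,\I_Y(d))=0$ when $20x+10y+4z\ge\binom{d+3}{3}$.
\end{itemize}
\end{theorem}

In characteristic $0$, computer calculations extend the statement to $d\ge9$
\cite{BB,dumnicki}, and the method of \cite{BB} has been adapted to quintuple
points in \cite{BBCS}.

Call a scheme {\em special} if both $\hh^0$ and $\hh^1$ are positive. We start
from a special $Y$ and follow the single number $s=\hh^0+\hh^1$ while the degree
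goes down. A Horace step with respect to a plane $H$ keeps the scheme special and
does not decrease $s$. Each simple point that it leaves on $H$ can be either
erased or duplicated so as to increase $s$ by one. More than $400$ such points
are available by degree $24$. But in that degree the special schemes in question
have $s\le20^2$.

The Horace step, and the idea of profiting from the simple points left on $H$,
come from \cite{AH,BB}. The bound $s\le 20^2$ adapts the stationarity argument of
\AA dlandsvik \cite{adl}, Nenashev \cite{nenashev}, and Blomenhofer and
Casarotti \cite{BC,BC2} to schemes with components on a plane and to positive
characteristic. What is new is to play the growth of $s$ against this bound.
It replaces the simultaneous induction on three statements in \cite{BB}. It also
lets us stop while most of the scheme is still off $H$, so the case analysis
needed there when the points run out disappears. The only result on postulation
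that we use without proof is Mignon's planar theorem, which \cite{BB} uses as
well.

Section 2 contains the preliminary lemmas, including a proof of the form of the
differential Horace lemma that we need. Theorem \ref{main} is proved in
Section 3.

\section{Preliminaries}

From now on $p=\mathrm{char}(\KK)$ is different from $2$ and $3$, and
$H\subset\PP^3$ is a fixed plane. For $P\in H$ we write $\{kP,H\}$ for the
$k$-point of $H$ at $P$, of length $\binom{k+1}{2}$. Put
$$N_t=\binom{t+3}{3},\qquad T_t=\binom{t+2}{2}=N_t-N_{t-1}.$$
For a zero-dimensional scheme $X\subset\PP^3$ put
$\hh^i(X,t)=\hh^i(\PP^3,\I_X(t))$ and $s(X,t)=\hh^0(X,t)+\hh^1(X,t)$. We have
\begin{equation}\label{euler}
\hh^0(X,t)-\hh^1(X,t)=N_t-\deg X .
\end{equation}
So $X$ fails to have good postulation in degree $t$ exactly when it is special in
that degree. Adding a component of length $\ell$ lowers $\hh^0$ and raises
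$\hh^1$ by amounts between $0$ and $\ell$.

The {\em trace} of $X$ is $X\cap H$, and its {\em residual} $\Res_H(X)$ is defined
by $\I_X:\I_H$. They are related by the exact sequence
\begin{equation}\label{castelnuovo}
0\to\I_{\Res_H(X)}(t-1)\to\I_X(t)\to\I_{X\cap H,H}(t)\to0 .
\end{equation}
The {\em layers} of $X$ are the traces of $X$, $\Res_H(X)$, $\Res_H(\Res_H(X))$,
and so on.

For $P\in H$, $2\le m\le4$ and $1\le k\le m$, let $R(P;m,k)$ be the scheme defined
by
$$\I_P^m+\I_H^{m-k}\,\I_P^{k-1}.$$
Its nonempty layers are the schemes $\{jP,H\}$ with $1\le j\le m$ and $j\neq k$,
in decreasing order. In other words, it is $mP$ with the layer $\{kP,H\}$ taken
out.

\begin{lemma}[Differential Horace lemma, cf.\ {\cite[Lemma 2.3]{AH}}]\label{horace}
Let $Z\subset\PP^3$ be a zero-dimensional scheme, let $P_1,\dots,P_r$ be distinct
points of $H$ outside $Z$, and let $2\le m_i\le4$ and $1\le k_i\le m_i$. Suppose
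that no curve of degree $t$ in $H$ contains
$(Z\cap H)\cup\bigcup_i\{k_iP_i,H\}$. Then, for general $Q_1,\dots,Q_r\in\PP^3$,
$$\hh^0\Big(Z\cup\bigcup_i m_iQ_i,\;t\Big)\le
\hh^0\Big(\Res_H(Z)\cup\bigcup_i R(P_i;m_i,k_i),\;t-1\Big).$$
\end{lemma}

\begin{proof}
Take coordinates $(u_1,u_2,w)$ on an affine chart containing the $P_i$, with
$H=\{w=0\}$. Put $e_i=12/(m_i-k_i+1)$, an integer. Consider the elements
$F=\sum_j\varepsilon^jF_j$ of $H^0(\I_Z(t))\otimes\KK[\varepsilon]$ that vanish to
order at least $m_i$ at $P_i+(0,0,\varepsilon^{e_i})$ for every $i$. They form the
kernel of a map of free $\KK[\varepsilon]$-modules. Hence their constant terms
$F_0$ form a space whose dimension is the rank of this kernel, and by
semicontinuity this rank is at least the left-hand side. It is enough to show
that $w$ divides $F_0$ and that $F_0/w$ vanishes on each $R(P_i;m_i,k_i)$.

Center the coordinates at $P_i$, drop the index $i$, and write
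$F=\sum_\alpha c_\alpha(w)u^\alpha$. The condition on $F$ reads
$$c_\alpha(w)=(w-\varepsilon^{e})^{m-|\alpha|}g_\alpha(w),\qquad
g_\alpha\in\KK[\varepsilon][w],\qquad\text{for }|\alpha|<m .$$
So $\varepsilon^{12}$ divides $c_\alpha(0)$ for $|\alpha|<k$. Since this holds at
every $P_i$, the hypothesis gives $F_j|_H=0$ for all $j<12$. Thus $w$ divides
$F_0$, and $\varepsilon^{12}$ divides $c_\alpha(0)$ for every $\alpha$. For
$k\le|\alpha|<m$ we have $e(m-|\alpha|)<12$, so $\varepsilon$ divides
$g_\alpha(0)$. Therefore the coefficient of $u^\alpha$ in $F_0/w$ is divisible by
$w^{m-1-|\alpha|}$ if $|\alpha|<k$, and by $w^{m-|\alpha|}$ if $k\le|\alpha|<m$.
This says that $F_0/w$ vanishes on $R(P;m,k)$.
\end{proof}

The hypothesis of Lemma \ref{horace} will be checked by means of the following
case of \cite[Theorem 1]{m}, which holds in every characteristic.

\begin{lemma}[Mignon]\label{mignon}
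Let $S\subset\PP^2$ be a general union of fat points of multiplicity at most $4$.
If $t\ge12$ and $\deg S\le T_t$, then $\hh^1(\PP^2,\I_S(t))=0$.
\end{lemma}

The next observation is what makes $s$ grow.

\begin{lemma}\label{move}
Let $Z\subset\PP^3$ be a zero-dimensional scheme and let $P,P'$ be general points
of $H$. If $X=Z\cup P$ is special in degree $t$, then one of the two schemes
$X'=Z$ and $X'=X\cup P'$ is special in degree $t$ and has $s(X',t)=s(X,t)+1$.
\end{lemma}

\begin{proof}
If some surface of degree $t$ through $Z$ does not contain $H$, then erasing $P$
raises $\hh^0$ by one and leaves $\hh^1$ unchanged. Otherwise, adding $P'$ leaves
$\hh^0$ unchanged and raises $\hh^1$ by one.
\end{proof}

We identify forms of degree $24$ with polynomials of degree at most $24$ in
coordinates $\xi_1,\xi_2,\xi_3$ on $\Af^3=\PP^3\setminus H$. The last lemma of
this section is the only place where the assumption on $p$ is used.

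\begin{lemma}\label{invariant}
Let $M$ be a vector space of polynomials of degree at most $24$, invariant under
the affine group of $\Af^3$. Let $Y$ be a general union of $2$-, $3$- and
$4$-points with $\deg Y\ge1400$. If a nonzero element of $M$ vanishes on $Y$, then
$M$ contains all polynomials of degree at most $3$.
\end{lemma}

\begin{proof}
Being invariant under the diagonal torus, $M$ is spanned by monomials. Let
$\xi^a\in M$, and let $\bar a_i$ be the remainder of $a_i$ modulo $p$ (with
$\bar a_i=a_i$ if $p=0$). Expanding $\prod(\xi_i+1)^{a_i}$, we see that
$\xi^b\in M$ whenever $b_i\le\bar a_i$ for all $i$. Suppose that
$\sum\bar a_i\ge3$. Then $M$ contains a cubic monomial. By a general linear
substitution it contains $\xi_1^3$, and so it contains $(1+\xi_1+\xi_2+\xi_3)^3$.
As $p\ne2,3$, this polynomial involves every monomial of degree at most $3$, and
we are done.

It remains to exclude that $\sum\bar a_i\le2$ for all $\xi^a\in M$. If $p=0$, this
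gives $\dim M\le10$, which is impossible because $Y$ has at least $70$ general
points. If $p\ge5$, then $M$ lies in the space of polynomials
$$\sum_{|b|\le2}\xi^b g_b^{\,p},\qquad \deg g_b\le4,$$
which has dimension $10\cdot35$. Since $g_b^p-g_b(Q)^p$ vanishes to order at least
$p$ at any point $Q$, such a polynomial vanishes on $3Q$ only if all ten $g_b$
vanish at $Q$. Let $Y$ have $q$ points of multiplicity $3$ or $4$ and $z$ double
points. The former cut the dimension down to at most $10\max(35-q,0)$, and each of
the latter lowers it further as long as it is positive. Since
$10q+z\ge\frac14\deg Y\ge350$, nothing is left, a contradiction.
\end{proof}

\section{Proof of the main theorem}

We call a zero-dimensional scheme {\em admissible} if it is a general union of
components of two kinds:
\begin{itemize}
\item[-] {\em free} components, which are $m$-points with $2\le m\le4$ at general
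points of $\PP^3$;
\item[-] {\em bound} components, which are schemes $R(P;m,k)$, or their iterated
residuals, at general points $P$ of $H$.
\end{itemize}
A simple point of $H$ is an example of a bound component. The lengths of the
nonempty layers of a bound component form a subsequence of $(10,6,3,1)$. In
particular, its length is at most twice the length of its trace.

We first lower the degree by one.

\begin{lemma}\label{step}
Let $t\ge25$. Let $X$ be admissible and special in degree $t$, with
\begin{equation}\label{hyp}
\deg(X\cap H)\le T_t\qquad\text{and}\qquad\deg X\ge N_t-403 .
\end{equation}
Then we can write $X=Z\cup\bigcup_i m_iQ_i$, where the $m_iQ_i$ are some of the
free components, and choose $1\le k_i\le m_i$, with $k_i=1$ at most twice, so that
the following holds for general points $P_i\in H$.
\begin{enumerate}
\item[(a)] The scheme $S=(X\cap H)\cup\bigcup_i\{k_iP_i,H\}$ has degree $T_t$.
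\item[(b)] The admissible scheme $X'=\Res_H(Z)\cup\bigcup_iR(P_i;m_i,k_i)$ has
degree $\deg X-T_t$, is special in degree $t-1$, and has $s(X',t-1)\ge s(X,t)$.
\item[(c)] If $X'$ has $\sigma$ simple points, then
$\deg(X'\cap H)+\sigma\le T_{t-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $\beta=T_t-\deg(X\cap H)$. While $\beta>0$, choose a new free component
$m_iQ_i$, take the largest $k_i\le m_i$ with $\binom{k_i+1}{2}\le\beta$, and
subtract $\binom{k_i+1}{2}$ from $\beta$. Call the choice exceptional if
$k_i<m_i$. After the first exceptional choice we have $\beta\le k_i\le3$, and what
remains is filled by one choice with $k=2$ if $\beta=3$, and by $\beta$ choices
with $k=1$ otherwise. So at most three choices are exceptional, and at most two
have $k_i=1$. Every bound component, and every non-exceptional chosen one, has
length at most twice its contribution to $S$. Since $\deg X>2T_t+60$, the free
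components do not run out. This proves (a).

By Lemma \ref{mignon} no curve of degree $t$ contains $S$, so Lemma \ref{horace}
gives $\hh^0(X',t-1)\ge\hh^0(X,t)$. As $\deg X'=\deg X-T_t$, formula \eqref{euler}
gives the same inequality for $\hh^1$. This proves (b).

A non-exceptional component of $S$ of length $10$, $6$, $3$, $1$ accounts for at
most $6$, $3$, $2$, $0$ respectively in $\deg(X'\cap H)+\sigma$, and an
exceptional one for at most $10$. The total is at most $\frac23T_t+30\le T_{t-1}$,
which proves (c).
\end{proof}

Next we bound $s$ in degree $24$. Let $O$ be the origin of $\Af^3$. For an
admissible scheme $Z$, let $J(Z)$ be the image of $H^0(\I_Z(24))$ in the
$20$-dimensional space $H^0(\mathcal O_{4O})$, and let $\rho(Z)=\dim J(Z)$. The
affine group preserves $H$ and is transitive on $\Af^3$, so $\rho(Z)$ is the
number of conditions that a general $4$-point imposes on $H^0(\I_Z(24))$. In
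particular, $\rho(Z)=0$ if and only if $\hh^0(Z,24)=0$.

\begin{claim}\label{exchange}
Let $Z$ be admissible, with free part of degree at least $1400$ and with
$0<\rho(Z)<20$. Then $Z$ has a component $C$ such that
$$\rho(Z\cup C')<\rho(Z)<\rho(Z\setminus C),$$
where $C'$ is a copy of $C$ at a new general point (of $H$, if $C$ is bound).
\end{claim}

\begin{proof}
Let the supports of the components move in a product of copies of $\Af^3$ and $H$.
Let $U$ be the dense open subset where the points are distinct and the resulting
scheme $Z_u$ has minimal $\hh^0(Z_u,24)$. The spaces $H^0(\I_{Z_u}(24))$ are
nonzero and form a vector bundle on $U$. Their sum $M$ is invariant under the
affine group, because $U$ is. By Lemma \ref{invariant}, $M$ maps onto
$H^0(\mathcal O_{4O})$.

If $J(Z_u)$ were the same for all general $u$, then by continuity $M$ would map
into this proper subspace. Hence $u\mapsto J(Z_u)$ is a nonconstant rational map
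to a Grassmannian, and it must depend on the position of some component $C$. Put
$Z'=(Z\setminus C)\cup C'$. Then $J(Z)$ and $J(Z')$ are distinct subspaces of the
same dimension, and
\[
J(Z\cup C')\subseteq J(Z)\cap J(Z'),\qquad
J(Z)+J(Z')\subseteq J(Z\setminus C).\qedhere
\]
\end{proof}

\begin{lemma}\label{bound}
If $X$ is admissible, is special in degree $24$, and satisfies \eqref{hyp} with
$t=24$, then $s(X,24)\le400$.
\end{lemma}

\begin{proof}
The bound part $B$ of $X$ has degree at most $2T_{24}=650$, so the free part has
degree at least $2925-403-650>1800$. Moreover $B$ has at most three nonempty
layers. The first has degree at most $T_{24}$, and the others have degree at most
$\frac35T_{24}<T_{22}$. By Lemma \ref{mignon} and \eqref{castelnuovo} we get
$\hh^1(B,24)=0$.

It follows that $\hh^1(Z,24)=0$ for every union $Z$ of components of $X$ with
$\rho(Z)=20$. Indeed, every smaller union also has $\rho=20$, so the free
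components of $Z$, added one at a time to its bound part, each impose independent
conditions.

Since $X$ is special, $\rho=\rho(X)$ therefore satisfies $0<\rho<20$. We apply
Claim \ref{exchange} repeatedly, recalling that all components have length at most
$20$. By adding at most $\rho$ components to $X$ we reach a scheme $Z$ with
$\rho(Z)=0$. Hence $\hh^0(X,24)\le20\rho$. By removing at most $20-\rho$
components from $X$ we reach a scheme $Z$ with $\rho(Z)=20$; along the way the
degree of the free part stays above $1400$. Hence $\hh^1(X,24)\le20(20-\rho)$.
The two bounds add up to $400$.
\end{proof}

It remains to count simple points.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $Y$ is special in degree $d\ge41$. If $\deg Y<N_d-3$, add general
$2$-points until $N_d-3\le\deg Y\le N_d$. This keeps $\hh^1$ positive, and hence
also $\hh^0$, by \eqref{euler}. So we may assume that $\deg Y\ge N_d-3$.

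We construct admissible schemes $X_d=Y,X_{d-1},\dots,X_{24}$ such that $X_t$ is
special in degree $t$ and satisfies \eqref{hyp}. Given $X_t$ with $t\ge25$, let
$S_t$ and $X_t'$ be the schemes provided by Lemma \ref{step}. Apply Lemma
\ref{move}, in degree $t-1$, once for each simple point of $X'_t$ in turn, and let
$X_{t-1}$ be the result. We call each such application a {\em move}, and we stop
making moves if their total number in the whole construction reaches $400$.
The first condition of \eqref{hyp} is preserved by Lemma \ref{step}(c). The second
is preserved because Lemma \ref{step} leaves $\deg X_t-N_t$ unchanged and a move
changes it by one.

Let $n$ be the total number of moves. Then $s(X_{24},24)\ge s(Y,d)+n>n$, so
$n<400$ by Lemma \ref{bound}. Thus we never stopped, and every simple point of
every $X'_t$ gave a move.

Now consider $S_d,\dots,S_{27}$. They are made of the simple points added by the
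moves, each occurring at most once, and of the layers of the components of $Y$
chosen in some degree $t\ge27$. Each of these components contributes at most $20$
in all. In each degree at most two of them were chosen with $k=1$. Any other keeps
its layer of length $1$ for last, so it becomes a simple point in a degree at
least $t-3\ge24$, and gives a move. Therefore
$$N_d-N_{26}=\sum_{t=27}^d\deg S_t\le n+20\big(n+2(d-26)\big).$$
Since $d\ge41$ and $T_t>40$ for $t\ge27$, we obtain
$$21n\ge\sum_{t=27}^{d}(T_t-40)\ge N_{41}-N_{26}-15\cdot40=13244-3654-600=8990 .$$
This contradicts $n<400$.
\end{proof}

\begin{remark}
The second alternative in the proof of Lemma \ref{move}, where $H$ lies in the
base locus, is controlled in \cite{BB} by the statement called $\mathsf C(t)$. In
the notation of the arXiv version of that paper, Claim 13 reduces $\mathsf C(t)$
to the good postulation of $\Res_H(Y_{t-1})$, whereas the induction supplies that
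of $\Res_H(X_{t-1})$, in which further points have been moved to $H$. We do not
see how to pass directly from the latter to the former. The argument above needs
no such step, because both alternatives increase $s$.
\end{remark}

\end{document}
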